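# A short proof of the Riemann–Siegel formula with Siegel's uniform remainder

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the Riemann–Siegel formula in the full form stated by Siegel: in any vertical strip, to all orders, with remainder $O((3n/t)^{n/6})$ uniformly in the number $n$ of terms. We let the contour depend on $n$. The whole remainder is then controlled by one value of one majorant series. The proof also widens Siegel's range $n\le 2\cdot10^{-8}t$ to $n\le t/8$.

## 1. Introduction

### The theorem

Let $s=\sigma+it$ with $\sigma_1\le\sigma\le\sigma_2$ and $t\ge 8$. Unless indicated otherwise, implied constants depend only on $\sigma_1$ and $\sigma_2$. Put

$$
c=\sqrt{2\pi},\qquad \tau=\sqrt t,\qquad \eta=\tau/c,\qquad m=\lfloor\eta\rfloor,\qquad \delta=\tau-(m+\tfrac12)c .
$$

Thus $m\ge1$ and $|\delta|\le c/2$. With

$$
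\chi(s)=\frac{(2\pi)^s}{2\Gamma(s)\cos(\pi s/2)},\qquad U=(-1)^{m-1}\eta^{s-1}e^{-it/2-\pi i/8},
$$

define $S$ by

$$
\zeta(s)=\sum_{l=1}^m l^{-s}+\chi(s)\sum_{l=1}^m l^{s-1}+\frac{(2\pi)^se^{\pi is/2}}{\Gamma(s)}\,U S. \tag{1}
$$

Define the numbers $a_k$ and $\mu_k$ by

$$
w(z)=\Bigl(1+\frac z\tau\Bigr)^{s-1}e^{-i\tau z+iz^2/2}=\sum_{k\ge0}a_kz^k\qquad(|z|<\tau),
$$

$$
F(u)=\frac{\cos(u^2+3\pi/8)}{\cos cu},\qquad
\mu_k=\sum_{0\le 2r\le k}\frac{2^{-k}i^{r-k}k!}{r!\,(k-2r)!}F^{(k-2r)}(\delta).
$$

The function $F$ is entire, as the proof of Lemma 2 will show.

**Theorem.** *Uniformly for integers $1\le n\le t/8$,*

$$
S=\sum_{k=0}^{n-1}a_k\mu_k+O\Bigl(\Bigl(\frac{3n}{t}\Bigr)^{n/6}\Bigr).
$$

For $n\le2\cdot10^{-8}t$ this is exactly the main theorem of Siegel's paper [1, (32)–(33)]. The expansion is Riemann's and the remainder estimate is Siegel's. The exact integral representation in §3 of [1] is a separate result, which we neither use nor reprove.

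### Earlier proofs

There are two established routes to the formula.

Siegel's route is also followed by Titchmarsh [2, §4.16] and, for sums of unequal length, by O'Sullivan [4]; see also Edwards [3, Ch. 7]. It starts from two short identities of Riemann. Most of the work is the remainder estimate, which has four stages (equation numbers are those of [1]):

1. Each tail of a contour independent of $n$ is estimated by arctangent inequalities, (14)–(15).
2. The Taylor remainder of $w$ is written as a Cauchy integral and bounded twice, with different radii, (20)–(25).
3. The path is indented around the poles and split into two ranges, and the resulting bounds are compared, (27)–(28). This produces the restriction $n\le2\cdot10^{-8}t$.
4. Each $a_k$ is bounded, and $n$ truncated integrals are extended to a full line, leading to (29).

The most direct earlier route that I know is that of Gabcke [5] on the critical line and Arias de Reyna [6] in general; see also [7]. It integrates along a straight line and gives good explicit constants, for a differently arranged series. It first needs the integral representation of [1, §3], which comes from a Mordell integral, and then the evaluation of a second Mordell integral. In Arias de Reyna's treatment the remainder becomes a double integral. This is bounded by studying the real part of $-v^{-2}\log(1-v)-v^{-1}-\frac12$ along an unbounded contour.

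### What is new

We keep Riemann's two identities, proved in §2, and replace all four stages by the argument of §3. It rests on two observations.

* If $w$ is replaced by $0$ outside a disc $|z|\le\rho$, its Taylor remainder obeys the one-line inequality (8) in the *whole plane*. This replaces stages 2, 3 and 4.
* The contour can leave the line of steepest descent at that same radius $\rho$, in directions along which each exponential factor of the integrand is visibly nonincreasing. The tails are then controlled by their starting points, where the power series still applies. This replaces stage 1.

Inequality (8) is an instance of the device known as Rankin's trick. We take $\rho=(n\tau)^{1/3}$. Siegel uses a radius of this size in one of his Cauchy estimates, but not for the contour.

The proof uses only the residue theorem, Euler's integral for $\Gamma$, and the Gaussian integral. The wider range of $n$ is a by-product. No improvement of the numerical bounds in [5, 6] is claimed.

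## 2. Riemann's two identities

We may assume that $\eta$ is not an integer, so that $|\delta|<c/2$. The excluded values follow by continuity from the right in $t$, with $n$ fixed.

Put $\varepsilon=e^{-\pi i/4}$. Let $L$ be the line $z=\varepsilon y$, with $y$ running from $-\infty$ to $\infty$. Set

$$
\rho=(n\tau)^{1/3},\qquad\text{so that}\qquad 1<\tau^{1/3}\le\rho\le\tau/2 .
$$

We use two variables, related by $x=(\tau+z)/c$. Let $P$ and $Q$ be the values of $x$ at $z=-\varepsilon\rho$ and $z=\varepsilon\rho$. They lie in the first and fourth quadrants respectively, and

$$
\operatorname{Im}P=-\operatorname{Im}Q=\frac{\rho}{2\sqrt\pi}>\frac14,\qquad |P|\asymp|Q|\asymp\tau .
$$

**The contour** $C$ in the $x$-plane comes up the line $\operatorname{Re}x=-m-\frac12$ to the height of $P$, and runs horizontally to $P$. It then follows the segment $PQ$, which crosses the real axis at $\eta$. Finally it leaves along the ray $\{\lambda Q:\lambda\ge1\}$. The parts before $P$ and after $Q$ are the *tails*.

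Define

$$
g(x)=\frac{x^{s-1}e^{-2\pi imx}}{e^{2\pi ix}-1}\quad\Bigl(-\frac\pi2<\arg x<\frac{3\pi}2\Bigr),
\qquad
K(z)=\frac{e^{i(3\pi/8+\delta^2/2+\delta z-z^2/2)}}{2c\cos\bigl(c(z+\delta)/2\bigr)} .
$$

For $z=\varepsilon y$, put $\theta=\frac c2|\operatorname{Im}z|=\frac{\sqrt\pi}{2}|y|$. Then $|e^{i\delta z}|\le e^\theta$, and the cosine has modulus at least $\sinh\theta$. Since $e^\theta/(2\sinh\theta)\le1+1/(2\theta)$, we have

$$
|K(\varepsilon y)|\le\bigl(1+|y|^{-1}\bigr)e^{-y^2/2}. \tag{2}
$$

**Lemma 1.** *We have*

$$
(1-e^{2\pi is})S=U^{-1}\int_Cg(x)\,dx, \tag{3}
$$

*and on the segment $PQ$,*

$$
U^{-1}g(x)\,dx=w(z)K(z)\,dz. \tag{4}
$$

*Proof.* Keep $m$ and $C$ fixed and let $s$ vary. The function $g$ decays exponentially at infinity on $C$ and between $C$ and the cut. In particular, its integral is entire in $s$.

For $\operatorname{Re}s>1$, shrink the clockwise loop $C$ onto the two sides of the cut $x=-ir$, $r>0$. We cross the poles $\pm1,\dots,\pm m$ and obtain

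$$
\int_Cg\,dx=-(1-e^{\pi is})\sum_{l=1}^ml^{s-1}
+\bigl(e^{-\pi is/2}-e^{3\pi is/2}\bigr)\int_0^\infty r^{s-1}\sum_{l>m}e^{-2\pi lr}\,dr .
$$

The last integral equals $(2\pi)^{-s}\Gamma(s)\bigl(\zeta(s)-\sum_{l\le m}l^{-s}\bigr)$. In this form the identity continues analytically to our value of $s$. Now insert (1). The sums $\sum l^{s-1}$ cancel, and (3) remains.

For (4), substitute $x=(\tau+z)/c$ to get

$$
x^{s-1}=\eta^{s-1}w(z)e^{i\tau z-iz^2/2},\qquad
\frac{e^{-2\pi imx}}{e^{2\pi ix}-1}=\frac{(-1)^me^{-i(\tau-\delta)(\tau+z)}}{2i\cos\bigl(c(z+\delta)/2\bigr)} .
$$

Multiply these, and use

$$
(\tau-\delta)\tau=\pi(m+\tfrac12)^2+\tfrac12(t-\delta^2)\equiv\tfrac\pi4+\tfrac12(t-\delta^2)\pmod{2\pi}. \qquad\square
$$

**Lemma 2.** *For every $k\ge0$,* $\displaystyle\int_Lz^kK(z)\,dz=\mu_k$.

*Proof.* It suffices to prove

$$
\int_Le^{2iuz}K(z)\,dz=e^{iu^2}F(\delta+u), \tag{5}
$$

and compare coefficients of $u^k$. The left side is entire in $u$, because $K$ is continuous on $L$ and has Gaussian decay.

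Put $v=z+\delta$ and $\xi=u+\delta$. The left side of (5) becomes $e^{i(3\pi/8+u^2-\xi^2)}I$, where

$$
I=\int_{L+\delta}\phi(v)\,dv,\qquad \phi(v)=\frac{e^{2i\xi v-iv^2/2}}{2c\cos(cv/2)} .
$$

Since $c^2=2\pi$,

$$
\phi(v)+e^{-2ic\xi}\phi(v+c)=(1+e^{-icv})\phi(v)=c^{-1}e^{i(2\xi-c/2)v-iv^2/2}.
$$

Integrate this over $L+\delta$. The right side is a Gaussian, with integral $\varepsilon e^{i(2\xi-c/2)^2/2}=e^{2i\xi^2-ic\xi}$. Shifting the line by $c$ crosses only the pole $v=c/2$, so

$$
\int_{L+\delta}\phi(v+c)\,dv=I-2\pi i\operatorname*{Res}_{v=c/2}\phi=I-e^{ic\xi-3\pi i/4}.
$$

Hence $2I\cos c\xi=e^{2i\xi^2}+e^{-3\pi i/4}$. That is, $I=e^{i(\xi^2-3\pi/8)}F(\xi)$, which proves (5). $\square$

## 3. Proof of the theorem

Let $p(z)=\sum_{k<n}a_kz^k$. Let $\widetilde w(z)$ equal $w(z)$ for $|z|\le\rho$, and $0$ otherwise. The two lemmas give the exact formula

$$
(1-e^{2\pi is})S-\sum_{k<n}a_k\mu_k=\int_L(\widetilde w-p)K\,dz+U^{-1}\int_{\text{tails}}g\,dx. \tag{6}
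$$

We show that both terms on the right are $O(E)$, where

$$
E=W\rho^{-n}M,\qquad W=\sum_{k\ge0}|a_k|\rho^k,\qquad M=\max_{y\ge0}\,y^ne^{-0.49y^2}=\Bigl(\frac n{0.98\,e}\Bigr)^{n/2}.
$$

**The size of $E$.** We have

$$
\log w(z)=(\sigma-1)\sum_{j\ge1}\frac{(-1)^{j-1}}j\Bigl(\frac z\tau\Bigr)^j+it\sum_{j\ge3}\frac{(-1)^{j-1}}j\Bigl(\frac z\tau\Bigr)^j. \tag{7}
$$

Replacing each coefficient by its modulus and exponentiating gives a majorant series for $w$. Since $\rho/\tau\le\frac12$ and $t(\rho/\tau)^3=n$, it follows that $W\le2^{|\sigma-1|}e^{2n/3}$. As $e/0.98^3<2.9$, we get

$$
E\ll e^{2n/3}(n\tau)^{-n/3}\Bigl(\frac n{0.98\,e}\Bigr)^{n/2}=\Bigl(\frac{e\,n}{0.98^3\,t}\Bigr)^{n/6}\le\Bigl(\frac{3n}t\Bigr)^{n/6}.
$$

**The line.** For every complex $z$,

$$
|\widetilde w(z)-p(z)|\le W\,(|z|/\rho)^n. \tag{8}
$$

Indeed, up to sign the difference consists of the terms $a_kz^k$ with $k\ge n$ if $|z|\le\rho$, and of those with $k<n$ if $|z|>\rho$. In both cases $(|z|/\rho)^k\le(|z|/\rho)^n$.

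By (2) and (8), the first term on the right of (6) has modulus at most

$$
W\rho^{-n}\int_{-\infty}^\infty\bigl(|y|^n+|y|^{n-1}\bigr)e^{-y^2/2}\,dy\ll W\rho^{-n}M=E .
$$

Here the integrand is at most $2Me^{-y^2/100}$ for $|y|\ge1$. For $|y|\le1$ it is at most $2\le 4M$, because $n\ge1$ and $M\ge e^{-0.49}$.

**The tails.** Let $X$ be $P$ or $Q$. Every point of the tail attached to $X$ has $|\operatorname{Im}x|>\frac14$ or $\operatorname{Re}x=-m-\frac12$. On that tail, therefore, $|e^{2\pi ix}-1|\asymp1+e^{-2\pi\operatorname{Im}x}$, and

$$
|g(x)|\asymp|x|^{\sigma-1}\,e^{-t\arg x}\,\frac{e^{2\pi m\operatorname{Im}x}}{1+e^{-2\pi\operatorname{Im}x}} .
$$

As $x$ moves along the tail away from $X$, *its argument never decreases and its imaginary part never increases*. With $h=\operatorname{Im}X-\operatorname{Im}x\ge0$, it follows that

$$
|g(x)|\ll|g(X)|\,|x/X|^{\sigma-1}e^{-h}.
$$

The horizontal piece has length $O(\tau)$, and $\tau^{-1}\ll|x/X|\ll1$ on it. On the two infinite rays, $1\ll|x/X|\ll1+h$ and $|dx|\ll\tau\,dh$. So the integral of $|g|$ over the tail is $\ll\tau^{1+|\sigma-1|}|g(X)|$.

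The point $X$ lies on the segment $PQ$, at $|z|=\rho$, where $|w|\le W$. Thus (4) and (2) give $|U^{-1}g(X)|\ll We^{-\rho^2/2}$. Since $\tau\le\rho^3$, the second term on the right of (6) is

$$
\ll W\rho^{3+3|\sigma-1|}e^{-\rho^2/2}\ll We^{-0.49\rho^2}\le W\rho^{-n}M=E .
$$

**Conclusion.** We have shown that

$$
(1-e^{2\pi is})S=\sum_{k<n}a_k\mu_k+O(E).
$$

The case $n=1$ gives $S=O(1)$. Hence, for every $n$ in our range,

$$
e^{2\pi is}S\ll e^{-2\pi t}\le e^{-0.49\rho^2}\le E,
$$

where we used $W\ge|a_0|=1$. Since $E\ll(3n/t)^{n/6}$, the theorem follows. $\blacksquare$

## 4. Consequences

**Exponential accuracy.** Taking $n=\lfloor t/8\rfloor$ gives the remainder $O((3/8)^{t/48})=O(e^{-t/50})$. Siegel recorded $O(10^{-10^{-8}t})$ and remarked that finer estimates would improve the exponent.

**Powers of $t^{-1/2}$.** The familiar forms of the formula follow by rearrangement, as in [1]. By (7),

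$$
w(z)=\sum_{j\ge0}\tau^{-j}\sum_{k=j}^{3j}b_{jk}z^k,
$$

where the $b_{jk}$ are polynomials in $\sigma$. So each $a_k$ is a polynomial in $\tau^{-1}$, and only the $a_k$ with $k\le3j$ contain $\tau^{-j}$. Each $\mu_k$ is bounded for $|\delta|\le c/2$. Taking $n=3N$ in the theorem gives, for fixed $N\ge1$ and $t\to\infty$,

$$
S=\sum_{j<N}A_j\,t^{-j/2}+O_N(t^{-N/2}),\qquad A_j=\sum_{k=j}^{3j}b_{jk}\mu_k. \tag{9}
$$

For example, $A_0=F(\delta)$ and

$$
A_1=(\sigma-1)\mu_1+\tfrac i3\mu_3=-\tfrac1{24}F'''(\delta)+\tfrac i4(1-2\sigma)F'(\delta).
$$

**The critical line.** For $\sigma=\frac12$ we have $\chi(s)=e^{-2i\vartheta}$, where $\vartheta=\arg\Gamma(\frac14+\frac{it}2)-\frac t2\log\pi$. Then (1) reads

$$
e^{i\vartheta}\zeta(\tfrac12+it)=2\sum_{l=1}^m\frac{\cos(\vartheta-t\log l)}{\sqrt l}+(-1)^{m-1}\Bigl(\frac t{2\pi}\Bigr)^{-1/4}R,
$$

with

$$
R=(1+ie^{-\pi t})\,e^{i(t\log\eta-t/2-\pi/8-\vartheta)}\,S .
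$$

Insert (9) and Stirling's series $\vartheta\sim t\log\eta-\frac t2-\frac\pi8+\frac1{48t}+\cdots$. This gives, to all orders, the expansion [1, (44)–(45)]:

$$
R\sim F(\delta)-\tfrac1{24}F'''(\delta)\,t^{-1/2}+\cdots .
$$
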